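\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Limit measures of $\mu$-equicontinuous cellular automata: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a-Ramos \cite{GR} determined when the Ces\`{a}ro limit of a
shift-ergodic measure $\mu$, carried by the equicontinuity points of a cellular
automaton, has maximal entropy, is ergodic for the automaton, or (for
surjective automata) is shift-ergodic. We give a short, self-contained proof.
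The main observation is that a shift-ergodic limit is reached without
averaging. It can then be computed along the times $n!$, where almost every
orbit converges, and so it is a factor of $\mu$. The proof also covers the
multidimensional versions of these results.
\end{abstract}

\tableofcontents

\section{Introduction}

A cellular automaton (CA) $\phi$ updates all the sites of a configuration by
one local rule. A configuration is an equicontinuity point if the whole future
of any finite window is decided by finitely many of its symbols. Gilman
\cite{Gilman1,Gilman2} weakened this by asking that the future be decided only
with high probability for a measure $\mu$. The resulting notion is called
$\mu$-equicontinuity.

Let $\mu$ be shift-ergodic. In dimension one, Blanchard and Tisseur \cite{BT}
proved that the Ces\`{a}ro averages of $\phi^{n}\mu$ have a limit
$\mu_{\infty}$ if almost every point is an equicontinuity point. Tisseur
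\cite{Tisseur} extended this to $\mu$-equicontinuous CA on full shifts.
Recently Sablik and Sep\'{u}lveda \cite{SS} studied such averages along
polynomial times, which include arithmetic progressions.

Blanchard and Tisseur ended their paper with three questions about
$\mu_{\infty}$. The main theorem of Garc\'{\i}a-Ramos \cite[Section 3.2]{GR}
addresses them on an irreducible shift of finite type, for a shift-ergodic
$\mu$ carried by the equicontinuity points. First, $\mu_{\infty}$ has maximal
entropy exactly when $\mu$ has maximal entropy and $\phi$ is onto. Second,
$\mu_{\infty}$ is $\phi$-ergodic exactly when $(\phi,\mu_{\infty})$ is a finite
cycle. Third, if $\phi$ is onto, $\mu_{\infty}$ is shift-ergodic exactly when
$\phi\mu=\mu$. The proof in \cite{GR}, the only earlier one we know, works with
orbit balls. It uses a separability theorem from \cite{GRtds} to show that they
determine measures and weak convergence. It then computes limits on orbit
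balls, exchanges two limits, and evaluates $\mu_{\infty}$ on the sets of points
that visit an orbit ball with a given spatial frequency.

Our proof needs none of these steps. The measure $\mu_{\infty}$ is the mean of
the Ces\`{a}ro limits along the residue classes modulo $p$. If it is
shift-ergodic then it is an extreme point, so it equals each of these limits.
Since windows evolve eventually periodically, this forces
$\phi^{n}\mu\rightarrow\mu_{\infty}$. Taking times $n!$ we get
\[
\mu_{\infty}=\rho\mu,\qquad\text{where }\rho(x)=\lim_{n\rightarrow\infty}\phi^{n!}x
\]
(Theorem \ref{key}). The first assertion follows because $\rho$ cannot increase
entropy, and the third because $\rho$ fixes the equicontinuity points of a
surjective CA. The second has a direct proof of a few lines, close to the one
in \cite{GR}.

The three assertions and their multidimensional versions are collected in
Corollary \ref{main}. The closing corollary of \cite{GR} states them assuming
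only $\mu$-equicontinuity. We prove the first two in that generality. The third
is false in that generality (Example \ref{xor}), and Theorem \ref{key} gives
the criterion that replaces it.

Several ingredients are borrowed. The use of extremality to strengthen
Ces\`{a}ro convergence is known from Johnson and Rudolph \cite{JR}, where it
gives convergence along a set of times of density one; see \cite{HST} for CA.
The map $\rho$ is a pointwise version of the idempotent power from finite
semigroup theory. The preliminary results are variants of known ones. We
credit them as they appear and prove them all, so that no result of \cite{GR}
or \cite{GRtds} is assumed.

\section{Equicontinuity and periodic traces}

\subsection{Definitions}

Let $\mathcal{A}$ be a finite set. The \textbf{shifts} act on
$\mathcal{A}^{\mathbb{Z}^{d}}$ by $(\sigma_{i}x)_{j}=x_{i+j}$, and a
\textbf{subshift} is a closed set $X$ invariant under all of them. It is
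\textbf{1D} if $d=1$. A point is \textbf{$\sigma$-periodic} if its shift orbit
is finite. Put $W_{m}=[-m,m]^{d}$. The \textbf{balls} are the clopen sets
$B_{m}(x)=\{y\in X\mid y_{W_{m}}=x_{W_{m}}\}$. A \textbf{CA} is a map
$\phi:X\rightarrow X$ of the form $(\phi x)_{i}=\Phi[(\sigma_{i}x)_{W_{r}}]$,
with \textbf{local rule} $\Phi$ and \textbf{radius} $r$. Equivalently, it is a
continuous map commuting with the shifts.

Throughout, $\phi$ is a CA on a subshift $X$. Measures are Borel probability
measures on $X$, they converge in the weak sense, and $\phi\mu$ is the image of
$\mu$. Ergodicity includes invariance.

The entropy of a $\sigma$-invariant measure for the shift action is written
$h(\mu)$. A measure that maximizes it is a \textbf{measure of maximal entropy
(MME)}. A \textbf{shift of finite type (SFT)} is a subshift defined by finitely
many forbidden patterns. A 1D SFT is \textbf{irreducible} if for any words
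$u,v$ that occur in it, some word $uwv$ occurs in it. By Parry's theorem
\cite{Parry}, an irreducible 1D SFT has a unique MME, and this measure has full
support.

Besides the Poincar\'{e} recurrence theorem and Birkhoff's theorem, we use the
following textbook facts (see \cite{Walters}, and \cite{Keller} for
$\mathbb{Z}^{d}$-actions). The $\sigma$-ergodic measures are the extreme points
of the set of $\sigma$-invariant measures. Entropy is affine, so a unique MME
is $\sigma$-ergodic. Finally, a \textbf{factor} of a $\sigma$-invariant $\mu$,
meaning its image under an almost everywhere defined Borel map that commutes
with the shifts, has entropy at most $h(\mu)$ and is $\sigma$-ergodic if $\mu$
is.

\subsection{Traces of equicontinuity points}

\begin{definition}
The \textbf{$m$-trace} of $x$ is the sequence $((\phi^{n}x)_{W_{m}})_{n\geq0}$.
The \textbf{orbit ball} $O_{m}(x)$ is the closed set of points with the same
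$m$-trace as $x$. We call $x$ an \textbf{equicontinuity point}, and write
$x\in EQ(\phi)$, if every $O_{m}(x)$ is a neighbourhood of $x$. Following
\cite{GR}, we write $x\in LP(\phi)$ if all the traces of $x$ are periodic, and
$x\in LEP(\phi)$ if they are all eventually periodic.
\end{definition}

The recurrence argument in the next lemma is adapted from
\cite[Section 3.1]{BT}.

\begin{lemma}
\label{eq}
1) If $\phi$ preserves a measure of full support, then
$EQ(\phi)\subset LP(\phi)$.

2) If the $\sigma$-periodic points are dense in $X$, then
$EQ(\phi)\subset LEP(\phi)$.
\end{lemma}

\begin{proof}
Let $x\in EQ(\phi)$ and $m\geq0$, so that $O_{m}(x)$ has nonempty interior.

1) By Poincar\'{e} recurrence, $O_{m}(x)$ contains both $y$ and $\phi^{p}y$ for
some $y$ and some $p\geq1$. So the $m$-trace of $y$, which is that of $x$, has
period $p$.

2) The set $O_{m}(x)$ contains a $\sigma$-periodic point $y$. Only finitely
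many points are fixed by all the shifts that fix $y$, and every $\phi^{n}y$ is
one of them. So the $m$-trace of $y$ is eventually periodic.
\end{proof}

The next lemma provides the measure needed in 1). It is due to Coven and Paul
\cite{CP} for irreducible SFTs; see \cite{MS} for higher dimensions.

\begin{lemma}
\label{onto}
Suppose $X$ has a unique MME $\lambda$, of full support. Then $\phi$ is
surjective if and only if $\phi\lambda=\lambda$.
\end{lemma}

\begin{proof}
If $\phi\lambda=\lambda$, the closed set $\phi X$ has full measure, so it is
$X$. If $\phi$ is surjective, the image of the map $\nu\mapsto\phi\nu$ is
compact, convex and contains all point masses. Hence $\phi\nu=\lambda$ for some
$\nu$. Replacing $\nu$ by a limit point of
$|W_{n}|^{-1}\sum_{i\in W_{n}}\sigma_{i}\nu$, we may take it
$\sigma$-invariant. Then $h(\nu)\geq h(\lambda)$, so $\nu=\lambda$.
\end{proof}

\subsection{Traces of $\mu$-equicontinuity points}

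\begin{definition}
A point $x$ in the support of $\mu$ is a \textbf{$\mu$-equicontinuity point} if
$\mu(O_{m}(x)\cap B_{n}(x))/\mu(B_{n}(x))\rightarrow1$ as $n\rightarrow\infty$,
for every $m$. The CA is \textbf{$\mu$-equicontinuous} if these points have
full measure.
\end{definition}

Clearly $\mu(EQ(\phi))=1$ implies $\mu$-equicontinuity. The following result
comes from Gilman \cite{Gilman2} for full shifts (see also \cite{Tisseur}) and
is in \cite{GR} for SFTs. Those proofs construct a $\sigma$-periodic point in
an orbit ball. It is enough to follow one finite word, and this works in any
subshift.

\begin{proposition}
\label{lep}
If $X$ is 1D, $\mu$ is $\sigma$-invariant and $\phi$ is $\mu$-equicontinuous,
then $\mu(LEP(\phi))=1$.
\end{proposition}

\begin{proof}
Let $x$ be a $\mu$-equicontinuity point and $m\geq r$. Since
$\mu(O_{m}(x))>0$, Poincar\'{e} recurrence gives $y$ and $k>m$ with
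$y,\sigma_{k}y\in O_{m}(x)$. That is,
\[
(\phi^{n}y)_{k+i}=(\phi^{n}y)_{i}=(\phi^{n}x)_{i}\qquad(|i|\leq m,\ n\geq0).
\]
Let $w_{n}=(\phi^{n}y)_{[-m,k+m]}$. The local rule computes from $w_{n}$ the
entries of $w_{n+1}$ in $[0,k]$. The other entries are copies of these: for
$1\leq i\leq m$, positions $-i$ and $k+i$ repeat positions $k-i$ and $i$. Thus
$w_{n}=w_{n^{\prime}}$ implies $w_{n+1}=w_{n^{\prime}+1}$. There are finitely
many words of this length, so $(w_{n})$ is eventually periodic, and hence so is
the $m$-trace of $x$. As $m$ is arbitrarily large, $x\in LEP(\phi)$.
\end{proof}

\section{Limit measures}

\subsection{Convergence along progressions and factorials}

For $m\geq0$ and $k\geq1$ let
\[
P_{m,k}:=\{x\mid(\phi^{n+k!}x)_{W_{m}}=(\phi^{n}x)_{W_{m}}\text{ for all }n\geq0\}.
\]
These sets are closed, increase with $k$, and satisfy
$\phi P_{m,k}\subset P_{m,k}$. Moreover
\[
LP(\phi)=\bigcap_{m}\bigcup_{k}P_{m,k},\qquad
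LEP(\phi)=\bigcap_{m}\bigcup_{k}\phi^{-k}P_{m,k},
\]
and the unions are increasing. So if $\mu(LEP(\phi))=1$, the numbers
$\varepsilon_{m,k}:=1-\mu(\phi^{-k}P_{m,k})$ tend to $0$ as
$k\rightarrow\infty$, and
\begin{equation}
\phi^{q}\mu(P_{m,k})\geq1-\varepsilon_{m,k}\qquad\text{for all }q\geq k.
\label{tight}
\end{equation}

For ordinary Ces\`{a}ro averages the next statement is in
\cite[Section 3.1]{GR}; compare also \cite{BT,SS,Tisseur}.

\begin{proposition}
\label{cesaro}
Suppose $\mu(LEP(\phi))=1$. For all $p\geq1$ and $q\geq0$ the limit
\[
\mu_{p,q}:=\lim_{n\rightarrow\infty}\frac{1}{n}\sum_{j=0}^{n-1}\phi^{q+jp}\mu
\]
exists. The \textbf{Ces\`{a}ro limit} $\mu_{\infty}:=\mu_{1,1}$ is
$\phi$-invariant, gives full measure to $LP(\phi)$, and satisfies
\begin{equation}
\mu_{\infty}=\frac{1}{p}\left(\mu_{p,q}+\mu_{p,q+1}+\dots+\mu_{p,q+p-1}\right).
\label{split}
\end{equation}
\end{proposition}

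\begin{proof}
For a ball $B$ and $x\in LEP(\phi)$, the sequence
$j\mapsto1_{B}(\phi^{q+jp}x)$ is eventually periodic, so its averages converge.
By bounded convergence so do their integrals. Indicators of balls span a dense
subspace of $C(X)$, hence $\mu_{p,q}$ exists. Sorting the times
$q,\dots,q+np-1$ by their residues modulo $p$ gives (\ref{split}), and in
particular $\phi\mu_{\infty}=\mu_{1,2}=\mu_{\infty}$. Since $P_{m,k}$ is
closed, (\ref{tight}) gives $\mu_{\infty}(P_{m,k})\geq1-\varepsilon_{m,k}$, so
$\mu_{\infty}(LP(\phi))=1$.
\end{proof}

If $\mu$ is $\sigma$-invariant, then so are all the measures $\mu_{p,q}$.

An eventually periodic sequence is eventually constant along the times $n!$.
We can therefore define
\[
\rho(x):=\lim_{n\rightarrow\infty}\phi^{n!}x\qquad(x\in LEP(\phi)).
\]
The set $LEP(\phi)$ is shift-invariant, and $\rho$ is a Borel map that commutes
with the shifts and fixes every point of $LP(\phi)$. If $\mu(LEP(\phi))=1$,
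bounded convergence gives
\begin{equation}
\phi^{n!}\mu\rightarrow\rho\mu. \label{fact}
\end{equation}

\subsection{Properties of $\mu_{\infty}$}

\begin{theorem}
\label{key}
Let $\mu$ be $\sigma$-ergodic with $\mu(LEP(\phi))=1$. The following are
equivalent:

1) $\mu_{\infty}$ is $\sigma$-ergodic;

2) $\phi^{n}\mu\rightarrow\mu_{\infty}$;

3) $\mu_{\infty}=\rho\mu$.
\end{theorem}

\begin{proof}
By (\ref{fact}), 2) implies 3). Since $\rho\mu$ is a factor of $\mu$, 3)
implies 1).

Assume 1). Then $\mu_{\infty}$ is an extreme point, so (\ref{split}) gives
$\mu_{p,q}=\mu_{\infty}$ for all $p$ and $q$. Let $B=B_{m}(z)$ be a ball and
let $q\geq k$. On $P_{m,k}$ we have $1_{B}\circ\phi^{j\cdot k!}=1_{B}$ for
every $j\geq0$. Integrating against $\phi^{q}\mu$ and using (\ref{tight}),
\[
\left|\phi^{q+j\cdot k!}\mu(B)-\phi^{q}\mu(B)\right|\leq\varepsilon_{m,k}.
\]
Average over $j$. As $\mu_{k!,q}=\mu_{\infty}$, we obtain
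$|\mu_{\infty}(B)-\phi^{q}\mu(B)|\leq\varepsilon_{m,k}$ for all $q\geq k$.
Letting $k\rightarrow\infty$ gives 2).
\end{proof}

\begin{theorem}
\label{shifterg}
Let $\mu$ be $\sigma$-ergodic with $\mu(LP(\phi))=1$. Then $\mu_{\infty}$ is
$\sigma$-ergodic if and only if $\phi\mu=\mu$.
\end{theorem}

\begin{proof}
Here $\rho\mu=\mu$. If $\mu_{\infty}$ is $\sigma$-ergodic, Theorem \ref{key}
gives $\mu=\mu_{\infty}$, which is $\phi$-invariant. Conversely, $\phi\mu=\mu$
gives $\mu_{\infty}=\mu$.
\end{proof}

\begin{theorem}
\label{mme}
Suppose $X$ has a unique MME $\lambda$, and let $\mu$ be $\sigma$-ergodic with
$\mu(LEP(\phi))=1$. Then $\mu_{\infty}=\lambda$ if and only if
$\mu=\lambda=\phi\lambda$.
\end{theorem}

\begin{proof}
If $\mu_{\infty}=\lambda$, then $\phi\lambda=\lambda$. Since $\lambda$ is
$\sigma$-ergodic, Theorem \ref{key} gives $\lambda=\rho\mu$. Hence
$h(\mu)\geq h(\lambda)$, and $\mu=\lambda$. The converse is immediate.
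\end{proof}

As in \cite{GR}, $\phi$-ergodicity is handled by finding a period for one site
and carrying it to the other sites with the shift.

\begin{theorem}
\label{cycle}
Let $\mu$ be $\sigma$-invariant with $\mu(LEP(\phi))=1$. Then $\mu_{\infty}$ is
$\phi$-ergodic if and only if $(X,\phi,\mu_{\infty})$ is measurably isomorphic
to a cyclic permutation of a finite set.
\end{theorem}

\begin{proof}
A cyclic permutation is ergodic. Conversely, let $\mu_{\infty}$ be
$\phi$-ergodic. By Proposition \ref{cesaro} some $P_{0,k}$ has positive
$\mu_{\infty}$-measure. It is mapped into itself by $\phi$, so it has full
measure. By $\sigma$-invariance so does the intersection of all its shifts, and
every $x$ in this intersection satisfies $\phi^{k!}x=x$. By Birkhoff's theorem
we can choose such an $x$ with
$\frac{1}{n}\sum_{j<n}\delta_{\phi^{j}x}\rightarrow\mu_{\infty}$. Thus
$\mu_{\infty}$ is the uniform measure on the periodic orbit of $x$.
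\end{proof}

We can now read off the main theorem of \cite{GR}.

\begin{corollary}
\label{main}
Let $(X,\phi)$ be a CA and $\mu$ a $\sigma$-ergodic measure. Assume one of the
following:

a) $X$ is an irreducible 1D SFT and $\phi$ is $\mu$-equicontinuous (for
instance, $\mu(EQ(\phi))=1$);

b) $X\subset\mathcal{A}^{\mathbb{Z}^{d}}$ has dense $\sigma$-periodic points
and a unique MME, which has full support, and $\mu(EQ(\phi))=1$.

\noindent Then the Ces\`{a}ro limit $\mu_{\infty}$ exists, and:

1) $\mu_{\infty}$ is the MME if and only if $\mu$ is the MME and $\phi$ is
surjective, if and only if $\mu$ is the MME and $\phi\mu=\mu$.

2) $\mu_{\infty}$ is $\phi$-ergodic if and only if $(X,\phi,\mu_{\infty})$ is
measurably isomorphic to a cyclic permutation of a finite set.

3) When $\phi$ is surjective and $\mu(EQ(\phi))=1$, the measure $\mu_{\infty}$
is $\sigma$-ergodic if and only if $\phi\mu=\mu$.
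\end{corollary}

\begin{proof}
In both cases $X$ has a unique MME, of full support. Also $\mu(LEP(\phi))=1$,
by Proposition \ref{lep} in case a) and by Lemma \ref{eq} in case b). So
$\mu_{\infty}$ exists by Proposition \ref{cesaro}. Part 1) is Theorem \ref{mme}
together with Lemma \ref{onto}, and part 2) is Theorem \ref{cycle}. In part 3),
Lemmas \ref{onto} and \ref{eq} give $\mu(LP(\phi))=1$, so Theorem
\ref{shifterg} applies.
\end{proof}

The same proof shows that 3) does not need dense periodic points. It also gives
2) on every 1D subshift, for every $\sigma$-invariant $\mu$ such that $\phi$ is
$\mu$-equicontinuous.

The hypothesis $\mu(EQ(\phi))=1$ in 3) is the one under which \cite{GR}
announces and proves that assertion. It cannot be weakened to
$\mu$-equicontinuity, although the closing corollary of \cite{GR} is worded
that way.

\begin{example}
\label{xor}
On $\{0,1\}^{\mathbb{Z}}$ take the surjective CA
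$(\phi x)_{i}=x_{i}+x_{i+1}\bmod2$, and let $\mu$ be the point mass at the
constant configuration $1$. Then $\mu$ is $\sigma$-ergodic, and $\phi$ is
$\mu$-equicontinuous because $\mu$ is a point mass. For $n\geq1$, $\phi^{n}\mu$
is the point mass at the constant configuration $0$. So $\mu_{\infty}$ is
$\sigma$-ergodic, but $\phi\mu\neq\mu$.
\end{example}

\end{document}
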